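# A classification of independences for von Neumann algebras: an approach via crossing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the independences that come from a functorial and associative product of von Neumann algebras with normal states, a problem raised by Manzel and Schürmann. We assume neither symmetry nor a formula for mixed moments. For tracial von Neumann algebras, only tensor independence and freeness occur. The same holds for normal states, and for faithful normal states, if all state-preserving homomorphisms are admitted as morphisms. The answer changes when morphisms must admit conditional expectations. For almost periodic states, the products are then the free product and one twisted tensor product for each bicharacter of the group of modular eigenvalues. For arbitrary faithful normal states, the products that depend continuously on the states are the free product and a one-parameter family of twisted tensor products. Whether continuity is automatic in this last case remains open.

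## 1. Introduction

Two ways of making von Neumann algebras independent are in everyday use: the tensor product and Voiculescu's *free product* [Voi85]. The usual explanation for the absence of others is algebraic. Speicher [Spe97] classified the symmetric associative rules that express mixed moments as polynomials in marginal moments. Ben Ghorbal and Schürmann [BGS02] derived such rules from axioms for a *universal product*, which is defined for all linear functionals on all algebras. Muraki [Mur03, Mur13] dropped symmetry and arrived at five products, of which only the tensor and the free product respect units. Manzel and Schürmann [MS17] extended the framework to several states and several faces. Partial classifications for two faces are due to Gerhold, Hasebe and Ulrich [GHU23] and to Gerhold and Varšo [GV24].

These theorems do not cover a product that is defined only on von Neumann algebras. Such a product need not extend to other functionals, and it may use a trace or a modular group, which an arbitrary functional does not provide. Manzel and Schürmann [MS17, Section 2] record the classification in this analytic setting as an open problem. For classical probability spaces, Bloch and Fritz [BF26] recently proved that naturality alone singles out the product measure. That statement has no noncommutative analogue, since the average of the tensor and the free product state is natural as well. We know of no earlier classification for von Neumann algebras, even with traces.

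The answer depends on which states and which morphisms are admitted. We obtain the following complete lists.

- For tracial von Neumann algebras: the tensor product and the free product (Corollary 7.3).
- For almost periodic states with modular eigenvalues in a subgroup $\Gamma\subset\mathbb R$, and embeddings with conditional expectation: the free product and a twisted tensor product $\otimes_\chi$ for every bicharacter $\chi$ of $\Gamma$ (Theorem 7.2).
- For all faithful normal states and embeddings with conditional expectation, assuming continuity in the states: the free product and the products $\otimes_\chi$ with $\chi(s,t)=e^{i\theta st}$, $\theta\in\mathbb R$ (Theorem 8.2).
- For normal states, or faithful normal states, and all state-preserving homomorphisms: the tensor product and the free product (Theorem 9.3).

The third setting is the one used in the theory of Markov dilations [Küm85]. There the algebraic list is incomplete: a continuum of non-symmetric independences respects units. Twisted tensor products are known as constructions, from graded independence [Goo02] and from the work of Houdayer [Hou07] and of De Commer and Krajczok [DK24, DK25]. Our contribution is that nothing else occurs.

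The method comes from Gerhold and Varšo [GV24]. They observed that associativity makes the highest coefficients of a multi-faced product multiplicative when two blocks are merged. A product is then determined by a few *basic coefficients*, each of modulus $0$ or $1$. We let the eigenspaces of the modular group play the role of faces and proceed in three steps. First, we show that the coefficient of a crossing exists although no moment formula is given. Second, we derive a merging rule, which forces these coefficients to vanish or to form a bicharacter. Third, we show that they determine the product, and we construct a product from each bicharacter.

Sections 2 and 3 fix the setting, and Section 4 supplies a substitute for the algebraic coefficient formula. Section 5 contains the necessary conditions, Section 6 the resulting list of candidates, and Section 7 their construction. In Section 8 we pass from almost periodic to general states, and Section 9 treats arbitrary homomorphisms. Open questions are collected in Section 10. Appendix A compares our arguments with those of [GV24].

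## 2. Preliminaries and notation

Homomorphisms between von Neumann algebras are normal, unital and $*$-preserving. When no confusion can arise, every state is called $\varphi$, or $\tau$ if it is a trace. We put $\|a\|_2=\varphi(a^*a)^{1/2}$ and call $a$ *centered* if $\varphi(a)=0$. Finite direct sums carry the average of the given states, and tensor products carry the product state. Unless stated otherwise, $\mathbb M_n$ carries its normalized trace; its matrix units are $e_{ij}$.

We refer to [Tak03] for modular theory. A faithful normal state on $M$ has a GNS space $L^2(M)$ with cyclic vector $\Omega$, a modular operator $\Delta_M$ and a modular group $\sigma$. We write
$$M^s=\{a\in M:\sigma_r(a)=e^{irs}a\text{ for all }r\in\mathbb R\}.$$
Thus $M^0$ is the centralizer, and the elements of $M^s$ are centered if $s\ne0$. By Takesaki's theorem, a von Neumann subalgebra $M_0$ is *invariant* under $\sigma$ if and only if there is a state-preserving conditional expectation $E_{M_0}$ onto it. In that case $\sigma$ restricts to the modular group of $M_0$.

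We consider the following categories.

- $\mathbf N$ consists of von Neumann algebras with normal states, and all state-preserving homomorphisms.
- $\mathbf F$ is the full subcategory of $\mathbf N$ with faithful states.
- $\mathbf W$ has the objects of $\mathbf F$, but its morphisms must also intertwine the modular groups.
- For a subgroup $\Gamma\subset\mathbb R$, $\mathbf W_\Gamma$ is the full subcategory of $\mathbf W$ of those $M$ in which $\sum_{s\in\Gamma}M^s$ is $\sigma$-weakly dense.

So $\mathbf W_0$ is the category of tracial von Neumann algebras with trace-preserving embeddings, and $\mathbf W_{\mathbb R}$ is that of almost periodic states.

We call $\mathbf W$ and the $\mathbf W_\Gamma$ the *modular categories*, and we put $\Gamma=\mathbb R$ when working in $\mathbf W$. They are closed under invariant subalgebras, direct sums and tensor products. They are also closed under free products amalgamated over an invariant subalgebra, and the inclusions of the factors are morphisms [Voi85, Ued99].

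**Example 2.1.** Let $\varphi_s$ be the state on $\mathbb M_2$ with density $\operatorname{diag}(e^s,1)/(1+e^s)$. For $s\in\Gamma$ this is an object of $\mathbf W_\Gamma$, and $e_{12}$ is a nonzero centered element of its $s$-eigenspace.

## 3. Products of normal states

**Definition 3.1.** Let $\mathbf C$ be one of the categories above. A *product* on $\mathbf C$ assigns to objects $(M,\varphi)$ and $(N,\psi)$ an object $M\odot N$ and morphisms $M\to M\odot N\leftarrow N$. The state of $M\odot N$ pulls back to a functional $\varphi\odot\psi$ on the algebraic free product $M\sqcup N$. We require:

- **(U)** $(\varphi'\odot\psi')\circ(j\sqcup k)=\varphi\odot\psi$ for all morphisms $j\colon(M,\varphi)\to(M',\varphi')$ and $k\colon(N,\psi)\to(N',\psi')$.
- **(A)** $(M\odot N)\odot Q$ and $M\odot(N\odot Q)$ induce the same functional on $M\sqcup N\sqcup Q$.

We identify two products if they yield the same functionals $\varphi\odot\psi$, that is, the same notion of independence. A product on $\mathbf W$ is *continuous* if, for each fixed word $w$, the number $(\varphi\odot\psi)(w)$ is separately norm continuous in $\varphi$ and $\psi$.

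Every monoidal structure on $\mathbf C$ with unit object $\mathbb C$ gives a product, with inclusions such as $M\cong M\odot\mathbb C\to M\odot N$. The passage to $\varphi\odot\psi$ is Franz's *reduction* [Fra02], which is also the first step in [MS17].

The tensor product and the free product are products on all our categories. If $\odot$ is a product, so is its *opposite* $(M,N)\mapsto N\odot M$. The value $(\varphi\odot\psi)(w)$ is $\sigma$-weakly continuous in each letter of $w$, and it is bounded by the product of the norms of the letters.

**Observation 3.2.** In a modular category, the subalgebra of $M\odot N$ generated by $M$ and $N$ is invariant. By (U) we may assume that it is all of $M\odot N$, and we do so. Since the states are faithful, joint distributions determine the generated von Neumann algebras. This has three consequences.

1. Invariant subalgebras $M_0\subset M$ and $N_0\subset N$ generate a copy of $M_0\odot N_0$.
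2. The product $M_1\odot\cdots\odot M_k$ needs no brackets, and any subfamily of the factors generates its own product.
3. The product restricts to every smaller modular category, because it is generated by eigenoperators whenever its factors are. In particular, a product of tracial algebras is tracial.

Until the end of Section 6, we fix a modular category $\mathbf C$ and a product $\odot$ on it.

**Lemma 3.3.** *Let $Q_0\subset Q$ be an invariant subalgebra. In $M\odot Q$ we have*
$$E_{M\odot Q_0}(q)=E_{Q_0}(q)\quad(q\in Q),\qquad E_Q(w)=E_{Q_0}(w)\quad(w\in M\odot Q_0).\tag{3.1}$$
*Moreover:*

1. *In $M\odot N$, we have $\varphi(ab)=\varphi(a)\varphi(b)$ and $\|ab\|_2=\|ba\|_2=\|a\|_2\|b\|_2$ for $a\in M$, $b\in N$.*
2. *In $M_1\odot\cdots\odot M_k$, we have $\varphi(xay)=0$ if $a\in M_j$ is centered and $x,y$ are words in the other factors.*

*Proof.* Let $E_{Q_0}(q)=0$, and let $w$ be a word in $M$ and $Q_0$. Let $\widetilde Q$ be the free product of infinitely many copies of $Q$, amalgamated over $Q_0$. The copies $q_1,q_2,\dots$ of $q$ are orthogonal in $L^2(M\odot\widetilde Q)$ and have equal norms. By (U), $\varphi(w^*q_j)=\varphi(w^*q)$ for all $j$. Bessel's inequality gives $\varphi(w^*q)=0$, which proves the first identity.

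For the corresponding projections on $L^2(M\odot Q)$, this says $e_{M\odot Q_0}e_Q=e_{Q_0}$. Taking adjoints gives the second identity.

With $Q_0=\mathbb C$ we get $E_M(b)=\varphi(b)1$ and $E_N(a)=\varphi(a)1$, and (1) follows. For (2), put $M=M_1\odot\cdots\odot M_{j-1}$, $Q_0=M_{j+1}\odot\cdots\odot M_k$ and $Q=M_j\odot Q_0$, where an empty product is $\mathbb C$. Then $E_{M\odot Q_0}(a)=E_{Q_0}(a)=0$. ∎

## 4. Natural forms and natural maps

In the algebraic theory, coefficients come from the central lemma of [BGS02, MS17], which needs arbitrary linear functionals. The next two lemmas take its place. The first is related to Schur–Weyl duality for $\mathrm{II}_1$ factors [EI13, Nes13]; we give a direct proof.

For $\pi\in S_n$, put
$$\tau_\pi(x_1,\dots,x_n)=\prod_{(i_1\,\dots\,i_r)\text{ cycle of }\pi}\tau(x_{i_1}\cdots x_{i_r}).$$

**Lemma 4.1.** *Suppose that each $L\in\mathbf W_0$ carries a bounded $n$-linear form $F_L$, and that these forms are compatible with all morphisms. Then there are constants $c_\pi$ such that $F_L=\sum_{\pi\in S_n}c_\pi\tau_\pi$ for all $L$.*

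*Proof.* Every tracial von Neumann algebra embeds into a $\mathrm{II}_1$ factor, so let $L$ be such a factor. Fix $x=(x_1,\dots,x_n)\in L^n$. The form
$$(y_1,\dots,y_n)\mapsto F_{L\otimes\mathbb M_n}(x_1\otimes y_1,\dots,x_n\otimes y_n)$$
on $\mathbb M_n$ is invariant under simultaneous unitary conjugation. By classical invariant theory [Pro76], it equals $\sum_\pi F_\pi(x)\tau_\pi(y)$ for some numbers $F_\pi(x)$. Taking $y_i=1$ gives $F_L=\sum_\pi F_\pi$. Taking $y_i=e_{i,\pi(i)}$ leaves a single summand, so
$$F_\pi(x)=n^{\#\pi}F_{L\otimes\mathbb M_n}(x_1\otimes e_{1,\pi(1)},\dots,x_n\otimes e_{n,\pi(n)}),$$
where $\#\pi$ is the number of cycles. Hence $F_\pi$ is bounded and multilinear, and $c_\pi:=F_\pi(1,\dots,1)$ does not depend on $L$.

For unitaries $u_1,\dots,u_n\in L$, conjugation by $\sum_iu_i\otimes e_{ii}$ is a morphism. Therefore
$$F_\pi(u_1x_1u_{\pi(1)}^*,\dots,u_nx_nu_{\pi(n)}^*)=F_\pi(x).\tag{4.1}$$
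Suppose that all $x_i$ are unitary. On each cycle $(i_1\,\dots\,i_r)$, choose $u_{i_1}=1$ and $u_{i_{l+1}}=x_{i_1}\cdots x_{i_l}$ for $l<r$. Then (4.1) replaces the entry at $i_r$ by $x_{i_1}\cdots x_{i_r}$, and the other entries of the cycle by $1$.

Thus $F_\pi(x)$ is a bounded multilinear form evaluated at the cycle products. This form is invariant under unitary conjugation in each variable separately: use (4.1) with $u_i$ constant on cycles. By Dixmier's averaging theorem, each variable can be replaced by its trace. So $F_\pi=c_\pi\tau_\pi$ on unitaries, and these span $L$. ∎

A *natural map* is a family of bounded linear maps $T_Q\colon Q\to Q$, $Q\in\mathbf C$, with $T_{Q'}\circ j=j\circ T_Q$ for all morphisms $j\colon Q\to Q'$. It preserves invariant subalgebras. It also preserves each $Q^s$, because the modular automorphisms are morphisms.

**Lemma 4.2.** *For every natural map $T$ and every $s\in\Gamma$, there is a number $\lambda(s)$ such that $T_Q(a)=\lambda(s)a$ for all $Q$ and all centered $a\in Q^s$.*

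*Proof.* For $s=0$, apply Lemma 4.1 to the forms $(x,y)\mapsto\tau(yT_L(x))$, and take $L=Q^0$.

Let $s\neq0$ and $a\in Q^s$. Since $(Q\oplus\mathbb C)^s=Q^s\oplus0$, we have $T(a,0)=(a',0)$ for some $a'$. For a rank one projection $p\in\mathbb M_2$, the morphism $(q,c)\mapsto q\otimes p+c1\otimes(1-p)$ gives $T(a\otimes p)=a'\otimes p$. Adding the identities for $p$ and $1-p$ shows that $a'=T(a)$. Consequently,
$$T(a\otimes y)=T(a)\otimes y,\qquad T(a,b)=(T(a),T(b))\tag{4.2}$$
for all $y\in\mathbb M_2$ and $b\in(Q')^s$.

Let $v\in Q^s$ be a nonzero partial isometry, and put $w=v\otimes e_{12}$. As $w^2=0$, the span of $1,w,w^*,ww^*,w^*w$ is an invariant subalgebra. Its $s$-eigenspace is $\mathbb Cw$. By (4.2), $T(v)=\lambda_vv$ for some scalar $\lambda_v$. If $v'\in(Q')^s$ is another nonzero partial isometry, then so is $(v,v')\in(Q\oplus Q')^s$, and (4.2) gives $\lambda_v=\lambda_{v'}$.

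Finally, partial isometries span $Q^s$. Indeed, in the polar decomposition $a=v|a|$ we have $v\in Q^s$, and $|a|$ is a linear combination of unitaries of $Q^0$. ∎

## 5. Basic coefficients: necessary conditions

**Definition 5.1.** For $a\in M$, the *crossing map* of $a$ is
$$T^a_Q\colon Q\to Q,\qquad T^a_Q(q)=E_Q(a^*qa),$$
computed in $M\odot Q$. By the second identity in (3.1), $T^a$ is a natural map.

**Lemma 5.2 (merging rule).** *Let $a_1\in M_1$ and $a_2\in M_2$, and form $a_1a_2\in M_1\odot M_2$. Then $T^{a_1a_2}=T^{a_2}\circ T^{a_1}$.*

*Proof.* We work in $M_1\odot M_2\odot Q$ and first apply the expectation onto $M_2\odot Q$. For $q\in Q$ this gives
$$E_Q(a_2^*a_1^*qa_1a_2)=E_Q\big(a_2^*\,T^{a_1}_{M_2\odot Q}(q)\,a_2\big).$$
By naturality, $T^{a_1}_{M_2\odot Q}(q)=T^{a_1}_Q(q)$. ∎

A *bicharacter* of $\Gamma$ is a map $\Gamma\times\Gamma\to\mathbb T$ that is a homomorphism in each variable. It need not be continuous.

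**Theorem 5.3.** *There is a unique function $\xi\colon\Gamma\times\Gamma\to\mathbb C$ such that*
$$T^a_N(b)=\xi(s,t)\|a\|_2^2\,b,\qquad\varphi(b^*a^*ba)=\xi(s,t)\|a\|_2^2\|b\|_2^2\tag{5.1}$$
*for all $M,N$ and all centered $a\in M^s$, $b\in N^t$. Either $\xi=0$, or $\xi$ is a bicharacter.*

We call the numbers $\xi(s,t)$ the *basic coefficients* of $\odot$.

*Proof.* Take $a,b\ne0$; such elements exist by Example 2.1. By Lemma 4.2, $T_N^a(b)=\lambda_a(t)b$, where $\lambda_a(t)$ does not depend on $N$ or $b$. The same lemma for the opposite product gives $E_M(b^*a^*b)=\mu_b(-s)a^*$, where $\mu_b(-s)$ does not depend on $M$ or $a$. Hence
$$\lambda_a(t)\|b\|_2^2=\varphi(b^*a^*ba)=\mu_b(-s)\|a\|_2^2.$$
The number
$$\xi(s,t):=\frac{\lambda_a(t)}{\|a\|_2^2}=\frac{\mu_b(-s)}{\|b\|_2^2}$$
therefore depends on neither $a$ nor $b$. This proves (5.1). Lemma 3.3(1) and the Cauchy–Schwarz inequality give $|\xi|\le1$.

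Let $a_i\in M_i^{s_i}$ be nonzero and centered for $i=1,2$. Then $a_1a_2$ is a centered element of $(M_1\odot M_2)^{s_1+s_2}$ with $\|a_1a_2\|_2=\|a_1\|_2\|a_2\|_2$. The merging rule, for $\odot$ and likewise for its opposite, yields
$$\xi(s_1+s_2,t)=\xi(s_1,t)\xi(s_2,t),\qquad\xi(s,t_1+t_2)=\xi(s,t_1)\xi(s,t_2).$$
In particular, $\xi(0,0)\in\{0,1\}$.

If $\xi(0,0)=0$, then $\xi(s,0)=\xi(s,0)\xi(0,0)=0$, and $\xi(s,t)=\xi(s,t)\xi(s,0)=0$. If $\xi(0,0)=1$, then the product of the four numbers $\xi(\pm s,\pm t)$ is $1$, so each has modulus $1$. ∎

## 6. Uniqueness for given basic coefficients

We show that $\xi$ determines $\odot$. For a bicharacter this is quick.

**Lemma 6.1.** *At most one product on $\mathbf W_\Gamma$ has a given bicharacter $\xi$ as its basic coefficients.*

*Proof.* For centered $a\in M^s$ and $b\in N^t$, (5.1) is a case of equality in the Cauchy–Schwarz inequality for $ab$ and $ba$. Since the state is faithful,
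$$ba=\xi(s,t)\,ab.\tag{6.1}$$
As $\xi(0,t)=\xi(s,0)=1$, this also holds without centering. Together with Lemma 3.3(1), it determines the state on all words in eigenoperators. Continuity in each letter determines it on all words. ∎

If $\xi=0$, there is no commutation relation to use. We first extend the vanishing of crossings to arbitrary elements in the second factor.

**Lemma 6.2.** *Suppose that $\xi=0$. If $u$ is a centered unitary in a tracial algebra, then $T^u_Q(q)=\varphi(q)1$ for all $Q\in\mathbf C$ and $q\in Q$.*

*Proof.* Fix $q,q'\in Q$. By Lemma 4.1, there are constants $c,c'$ such that
$$\varphi(q'xqy)=c\,\tau(xy)+c'\tau(x)\tau(y)$$
in $L\odot Q$, for all tracial $L$ and all $x,y\in L$. So $\varphi(q'T^u_Q(q))=c$, and $T:=T^u$ does not depend on $u$. If $u_i\in L_i$ are centered unitaries, then so is $u_1u_2\in L_1\odot L_2$. The merging rule gives $T^2=T$.

Let $C(Q)$ be the range of $T_Q$, which is its set of fixed points. Since $u$ lies in the centralizer, $\|u^*qu\|_2=\|q\|_2$. Hence $E_Q(u^*qu)=q$ if and only if $u^*qu=q$. Thus $C(Q)=Q\cap\{u\}'$ is an invariant von Neumann subalgebra. Every morphism $Q\to Q'$ maps $C(Q)$ into $C(Q')$.

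Assume that $q\in C(Q)$ is not a scalar. Put $R=Q\bar\otimes Q$ and
$$I=\{x\in R:(x,0)\in C(R\oplus R)\}.$$
The maps $x\mapsto(x\otimes1,x\otimes1)$ and $x\mapsto(1\otimes x,x\otimes1)$ are morphisms $Q\to R\oplus R$. So $I$ contains $q\otimes1-1\otimes q\neq0$.

The set $I$ is a $\sigma$-weakly closed $*$-subalgebra, invariant under the modular group. Its unit is therefore a nonzero projection $p\in R^0$. Put $e=(p,0)$. Then $e-\varphi(e)1$ is a nonzero centered element of the centralizer of $R\oplus R$, and it is fixed by $T$. This contradicts (5.1), since $\xi(0,0)=0$.

Hence $T_Q(q)$ is a scalar, and its value is $\varphi(u^*qu)=\varphi(q)$. ∎

**Theorem 6.3.** *If $\xi=0$, then $\odot$ is the free product.*

*Proof.* We reduce to pair partitions by the counting argument of noncommutative central limit theorems [SvW94]. Then we use the familiar fact that conjugation by a free unitary produces freeness.

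*Step 1: pair partitions.* Let $Z=\mathbb C\oplus\mathbb C$ and $z=(1,-1)$. Let $z_1,\dots,z_m$ be the copies of $z$ in $Z^{\odot m}\odot Q$. Consider a word $w$ in the $z_j$ and elements of $Q$, in which each $z_j$ occurs at most twice. Let $j$ be the least index that occurs, if there is one.

If $z_j$ occurs once, then $\varphi(w)=0$ by Lemma 3.3(2). Otherwise $w=w_0z_jw_1z_jw_2$, where $w_0,w_1,w_2$ lie in $Q'=Z^{\odot(m-j)}\odot Q$. Lemma 6.2 gives
$$\varphi(w)=\varphi\big(w_0T^z_{Q'}(w_1)w_2\big)=\varphi(w_1)\varphi(w_0w_2).$$
These two rules determine $\varphi(w)$ recursively. They also hold in the free product $Z^{*m}*Q$, so the value of $w$ is the same there.

*Step 2: a semicircular element.* Put $y_m=m^{-1/2}(z_1+\cdots+z_m)$ and fix $q_0,\dots,q_n\in Q$. Expand $\varphi(q_0y_mq_1\cdots y_mq_n)$ as a sum over $n$-tuples of indices, once for $\odot$ and once for the free product.

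Tuples in which some index occurs exactly once contribute $0$ to both sums. Tuples in which every index occurs exactly twice contribute equally, by Step 1. There are $O(m^{(n-1)/2})$ other tuples, each contributing $O(m^{-n/2})$. The free central limit theorem therefore gives
$$\lim_{m\to\infty}(\tau\odot\varphi)(q_0y_mq_1\cdots y_mq_n)=(\tau*\varphi)(q_0yq_1\cdots yq_n),\tag{6.2}$$
where $y$ is a standard semicircular element. With $Q=\mathbb C$, this shows that the moments of $y_m\in Z^{\odot m}$ converge to those of $y$.

Apply Lemma 4.1 to $F_L(x_1,\dots,x_n)=(\tau\odot\varphi)(q_0x_1q_1\cdots x_nq_n)$. It shows that $F_L(x,\dots,x)$ is a fixed polynomial in the moments of $x$. So the left side of (6.2) equals $F_Y(y,\dots,y)$, where $Y=W^*(y)$. Hence $Y$ and $Q$ are free in $Y\odot Q$, for every $Q\in\mathbf C$.

*Step 3: arbitrary algebras.* Let $M,N\in\mathbf C$, and let $u=\operatorname{sign}(y)$, a centered self-adjoint unitary. By Step 2, $u$ is free from $M\odot N$ in $Y\odot M\odot N$. An alternating product of centered elements of $uMu$ and $N$ is an alternating product of copies of $u$ and centered elements of $M\odot N$. So $uMu$ and $N$ are free.

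On the other hand, $a\mapsto uau$ is a morphism $M\to Y\odot M$, because $u$ lies in the centralizer. By (A) and (U), the joint distribution of $uMu$ and $N$ is that of $M$ and $N$ in $M\odot N$. ∎

## 7. Reconstruction of products from bicharacters

We treat two cases together:

- $\mathbf C=\mathbf W_\Gamma$, and $\chi$ is any bicharacter of $\Gamma$;
- $\mathbf C=\mathbf W$, and $\chi(s,t)=\chi_\theta(s,t):=e^{i\theta st}$ for some $\theta\in\mathbb R$.

Let $K_M=\log\Delta_M$, with spectral measure $P_M$. On $L^2(M)\otimes L^2(N)$, define the unitary
$$U=\chi(K_M\otimes1,1\otimes K_N)=\int dP_M(r)\otimes\chi(r,K_N)=\int\chi(K_M,r)\otimes dP_N(r).$$
In the first case, the integrals are sums over eigenspaces. Put
$$\iota_1(a)=a\otimes1,\qquad\iota_2(b)=U(1\otimes b)U^*.$$
Let $M\otimes_\chi N$ be the von Neumann algebra generated by these operators, with the vector state of $\Omega\otimes\Omega$. This is a special case of the braided tensor product of [DK24, DK25]. We check the properties we need directly.

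**Lemma 7.1.** *The operation $\otimes_\chi$ is a product on $\mathbf C$ with basic coefficients $\chi$.*

*Proof.* Each unitary $\chi(r,K_N)$ normalizes $N$. In the first case, conjugation by it multiplies $N^t$ by $\chi(r,t)$; in the second, it equals $\Delta_N^{i\theta r}$. Likewise, $\chi(K_M,r)$ normalizes $M$, and hence $M'$.

For $a'\in M'$ and $b'\in N'$, put $\iota_1'(a')=U(a'\otimes1)U^*$ and $\iota_2'(b')=1\otimes b'$. Then
$$\iota_2(N)\subset B(L^2(M))\bar\otimes N,\qquad\iota_1'(M')\subset M'\bar\otimes B(L^2(N)).$$
It follows that $\iota_1'(M')$ and $\iota_2'(N')$ commute with $M\otimes_\chi N$.

Define isometries $V_1\eta=\eta\otimes\Omega$ and $V_2\zeta=\Omega\otimes\zeta$. Since $U$ is the identity on their ranges,
$$\iota_i(x)V_i=V_ix,\qquad\iota_i'(x')V_i=V_ix'.\tag{7.1}$$
In particular, $\iota_1(a)\iota_2(b)$ maps $\Omega\otimes\Omega$ to $a\Omega\otimes b\Omega$, and $\iota_2'(b')\iota_1'(a')$ maps it to $a'\Omega\otimes b'\Omega$. So $\Omega\otimes\Omega$ is cyclic and separating.

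For $w\in M\otimes_\chi N$, (7.1) shows that $V_1^*wV_1$ commutes with $M'$ and that $V_2^*wV_2$ commutes with $N'$. Therefore $w\mapsto\iota_i(V_i^*wV_i)$ is a state-preserving conditional expectation onto the range of $\iota_i$. By Takesaki's theorem, the $\iota_i$ are morphisms. Hence $M\otimes_\chi N$ belongs to $\mathbf C$, and its modular unitaries are $\Delta_M^{ir}\otimes\Delta_N^{ir}$.

A morphism induces an isometry of GNS spaces that intertwines the representations and the modular unitaries. These isometries intertwine the unitaries $U$, which proves (U).

For (A), we use leg notation on $L^2(M)\otimes L^2(N)\otimes L^2(Q)$. The unitary for the pair $(M\otimes_\chi N,Q)$ is $U_{13}U_{23}$, and that for $(M,N\otimes_\chi Q)$ is $U_{12}U_{13}$. The $U_{ij}$ commute with each other. So both bracketings represent $a\in M$, $b\in N$ and $c\in Q$ by
$$a\otimes1\otimes1,\qquad\operatorname{Ad}(U_{12})(1\otimes b\otimes1),\qquad\operatorname{Ad}(U_{13}U_{23})(1\otimes1\otimes c).$$

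Finally, $\iota_2(b)=\chi(K_M,t)\otimes b$ for $b\in N^t$. This gives (6.1) with $\xi=\chi$. ∎

Theorem 5.3, Lemma 6.1, Theorem 6.3 and Lemma 7.1 together prove the following.

**Theorem 7.2.** *The products on $\mathbf W_\Gamma$ are exactly the free product and the products $\otimes_\chi$, where $\chi$ runs through the bicharacters of $\Gamma$. They are pairwise distinct.*

The trivial group has only one bicharacter, which gives the tracial case.

**Corollary 7.3.** *The tensor product and the free product are the only products of tracial von Neumann algebras.*

**Remark 7.4.** By (6.1), the opposite of $\otimes_\chi$ belongs to the bicharacter $(s,t)\mapsto\overline{\chi(t,s)}$. So $\otimes_\chi$ is symmetric if and only if $\chi(s,t)\chi(t,s)=1$ for all $s,t$. If $\Gamma$ is infinite cyclic, the twisted products form a circle, and exactly two of them are symmetric.

## 8. Continuous products of faithful normal states

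**Lemma 8.1.** *The free product and the products $\otimes_{\chi_\theta}$ are continuous on $\mathbf W$.*

*Proof.* Free mixed moments are polynomials in the marginal moments, so the free product is continuous.

For $\otimes_{\chi_\theta}$, let $\varphi_k\to\varphi$ in norm, where all these are faithful normal states on $M$. In the standard form of $M$, their vectors in the positive cone satisfy $\Omega_k\to\Omega$, and they have a common modular conjugation $J$. For $x\in M$,
$$(1+\Delta_k^{1/2})x\Omega_k=x\Omega_k+Jx^*\Omega_k\longrightarrow(1+\Delta^{1/2})x\Omega.$$
The limit vectors are dense, because $M\Omega$ is a core for $\Delta^{1/2}$. Hence the contractions $(1+\Delta_k^{1/2})^{-1}$ converge strongly to $(1+\Delta^{1/2})^{-1}$. The limit has neither $0$ nor $1$ as an eigenvalue, so $\Delta_k^{ir}\to\Delta^{ir}$ strongly for every $r$.

By dominated convergence, the unitaries $U_k=\int\Delta_k^{i\theta r}\otimes dP_N(r)$ converge strongly to $U$. So all mixed moments converge. The second variable is treated in the same way. ∎

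We use Haagerup's reduction theorem in the following form [HJX10, Theorem 2.1]. *Every object $M$ of $\mathbf W$ has a morphism into an object $R$ of $\mathbf W$ that contains an increasing sequence of finite invariant von Neumann subalgebras $R_n$ with $\sigma$-weakly dense union.* The state need not be tracial on $R_n$.

**Theorem 8.2.** *The continuous products on $\mathbf W$ are exactly the free product and the products $\otimes_{\chi_\theta}$, $\theta\in\mathbb R$. They are pairwise distinct.*

*Proof.* These products are continuous by Lemma 8.1, and their basic coefficients differ. Let $\odot$ be any continuous product. If $\xi=0$, it is the free product by Theorem 6.3. So assume that $\xi$ is a bicharacter of $\mathbb R$.

Evaluating (5.1) on the matrix units of Example 2.1 shows that $\xi$ is separately continuous. Thus $\xi(s,t)=e^{if(s)t}$ with $f\colon\mathbb R\to\mathbb R$ additive. If $s_k\to0$, then $\int_0^1e^{if(s_k)t}\,dt\to1$, which forces $f(s_k)\to0$. So $f$ is linear, and $\xi=\chi_\theta$ for some $\theta$. By Observation 3.2 and Lemma 6.1, the products $\odot$ and $\otimes_{\chi_\theta}$ agree on $\mathbf W_{\mathbb R}$.

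On a finite von Neumann algebra, a faithful normal state has the form $\tau(h\,\cdot)$, with $\tau$ a faithful normal tracial state and $h\in L^1(\tau)$. Approximate $h$ in $L^1$ by invertible densities with finite spectrum. The corresponding states are faithful and almost periodic. By continuity in one variable at a time, the two products agree whenever both algebras are finite.

For general $M$ and $N$, choose $M\subset R$ and $N\subset\widetilde R$ as in the reduction theorem. By (U), the two products agree on words with letters in $\bigcup_nR_n$ and $\bigcup_n\widetilde R_n$. By $\sigma$-weak continuity in each letter, they agree on $R\sqcup\widetilde R$. By (U) again, they agree on $M\sqcup N$. ∎

## 9. Products compatible with all homomorphisms

In $\mathbf N$ and $\mathbf F$, the factors of $M\odot N$ are not assumed to admit conditional expectations, so Section 5 does not apply. In exchange, there are enough morphisms to force a polynomial rule for mixed moments.

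**Lemma 9.1.** *Let $\odot$ be a product on $\mathbf F$. Let $w\in M\sqcup N$ be a word of contractions with $n$ letters from $M$. For fixed $\psi$, the function $f(\varphi)=(\varphi\odot\psi)(w)$ satisfies*
$$|f(\varphi)-f(\varphi')|\le2n^2\|\varphi-\varphi'\|.$$
*The analogous estimate holds in the second variable.*

*Proof.* Let $\varphi_0,\dots,\varphi_n$ be faithful normal states on $M$, with average $\bar\varphi$. Embed $(M,\bar\varphi)$ diagonally into $\bigoplus_{j=0}^n(M,\varphi_j)$, and split each of the $n$ letters into its components. Each resulting word misses some summand $j$. Its letters then lie in the subalgebra in which that summand is replaced by $\mathbb C$, so by (U) its value does not depend on $\varphi_j$. Thus $f(\bar\varphi)$ is a sum of functions, each independent of one of the $\varphi_j$.

Fix a faithful normal state $\varphi$ and a normal state $\alpha$. Put $g(t)=f((1-t)\varphi+t\alpha)$ for $0\le t<1$. Take $\varphi_j=(1-t_j)\varphi+t_j\alpha$, and form the alternating sum over all choices $t_j\in\{t,t+(n+1)h\}$. We obtain
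$$\sum_{k=0}^{n+1}(-1)^k\binom{n+1}{k}g(t+kh)=0$$
whenever all arguments lie in $[0,1)$. So on every arithmetic progression in $[0,1)$, $g$ is a polynomial of degree at most $n$.

Fix $t\in(0,1)$. Passing to common refinements of progressions, we find one such polynomial $p$ that agrees with $g$ on $\mathbb Qt\cap[0,1)$. By density, $|p|\le1$ on $[0,1]$. Markov's inequality gives $|p'|\le2n^2$ there, and so $|g(t)-g(0)|\le2n^2t$.

Finally, write $\varphi-\varphi'=\varepsilon(\beta-\alpha)$, with normal states $\alpha,\beta$ and $2\varepsilon=\|\varphi-\varphi'\|$. For $t=\varepsilon/(1+\varepsilon)$ we have $(1-t)\varphi+t\alpha=(1-t)\varphi'+t\beta$. Two applications of the last estimate prove the claim. ∎

A *list* is a nonempty sequence of distinct indices. For a partition $\kappa$ of $\{1,\dots,n\}$ into lists, put
$$\varphi_\kappa(a_1,\dots,a_n)=\prod_{(i_1,\dots,i_r)\in\kappa}\varphi(a_{i_1}\cdots a_{i_r}).$$

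**Lemma 9.2.** *Let $\odot$ be a product on $\mathbf N$ or $\mathbf F$. Fix the pattern of an alternating word $w$ with letters $a_1,\dots,a_n\in M$ and $b_1,\dots,b_m\in N$. There are constants $c_{\kappa\nu}$, independent of the algebras, states and letters, such that*
$$(\varphi\odot\psi)(w)=\sum_{\kappa,\nu}c_{\kappa\nu}\,\varphi_\kappa(a)\,\psi_\nu(b).\tag{9.1}$$

*Proof.* Let $H$ be a Hilbert space containing an orthonormal sequence $e_0,e_1,\dots$. Let $\omega$ be the vector state of $e_0$ on $B(H)$, and put $F(a,b)=(\omega\odot\omega)(w)$. In the case of $\mathbf F$, we take $H$ separable and define $F$ as the limit over faithful normal states tending to $\omega$. By Lemma 9.1, this limit exists uniformly on bounded sets.

In both cases, $F$ is multilinear, contractive and $\sigma$-weakly continuous in each letter. It is unchanged if all $a_i$, or all $b_i$, are conjugated by a unitary fixing $e_0$.

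Let $V\perp e_0$ be a finite-dimensional subspace containing $e_1,\dots,e_{n+m}$, and put $P=1-e_{00}$. As a module over the unitary group of $V$, the corner $B(\mathbb Ce_0\oplus V)$ is $\mathbb C\oplus V\oplus V^*\oplus(V\otimes V^*)$. By the first fundamental theorem of invariant theory, its invariant $n$-linear forms are spanned by
$$\beta_\kappa(a)=\prod_{\text{lists of }\kappa}\omega(a_{i_1}Pa_{i_2}\cdots Pa_{i_r})\prod_{\text{cycles of }\kappa}\operatorname{Tr}(Pa_{i_1}\cdots Pa_{i_r}),$$
where $\kappa$ now runs through the decompositions of $\{1,\dots,n\}$ into lists and cycles. So $F=\sum d_{\kappa\nu}\,\beta_\kappa\otimes\beta_\nu$ on this corner.

Define test letters $a_i^\kappa=e_{pq}$ as follows. Let $p=0$ if $i$ begins a list of $\kappa$, and $p=i$ otherwise. Let $q=0$ if $i$ ends a list, and otherwise let $q$ be the successor of $i$. Then $\beta_{\kappa'}(a^\kappa)=\delta_{\kappa\kappa'}$. Hence the $\beta_\kappa$ are linearly independent, and the $d_{\kappa\nu}$ do not depend on $V$.

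Suppose that $\kappa$ has $c\geq1$ cycles. Replace the test letters belonging to cycles by direct sums of $k$ copies, using new basis vectors for the copies. The letters remain contractions, and $\beta_{\kappa'}$ now takes the value $k^c\delta_{\kappa\kappa'}$. So $|d_{\kappa\nu}|\le k^{-c}$ for every $k$, and $d_{\kappa\nu}=0$. The same applies if $\nu$ has a cycle.

The remaining formula holds for all finite rank operators, and by continuity in each letter on all of $B(H)$. Substituting $P=1-e_{00}$ turns it into (9.1) for $(B(H),\omega)$. The forms $\omega_\kappa$ are linearly independent, since their span contains the equally many independent forms $\beta_\kappa$ without cycles.

In $\mathbf N$, the morphisms $B(H)\to B(H\otimes H')\leftarrow B(H')$ show that the constants do not depend on $H$. Any two objects have morphisms into a common $(B(H),\omega)$, given by amplified GNS representations. So (9.1) follows from (U).

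In $\mathbf F$, we may assume that $M$ and $N$ are generated by the letters. Their GNS spaces are then separable, so both algebras embed into $(B(H),\omega)$ with $H$ separable. Apply (U) to faithful normal states on $B(H)$ tending to $\omega$, and to their restrictions to $M$ and $N$. Lemma 9.1 gives (9.1) in the limit. ∎

We recall Muraki's theorem [Mur03]. *Consider a rule that assigns a linear functional on $A\sqcup B$ to arbitrary linear functionals $\varphi,\psi$ on not necessarily unital algebras $A,B$. Suppose that it is compatible with algebra homomorphisms, is associative, restricts to $\varphi$ and $\psi$, and takes the value $\varphi(a)\psi(b)$ on $ab$ and on $ba$. Then it is the tensor, free, Boolean, monotone or antimonotone product.*

**Theorem 9.3.** *The tensor product and the free product are the only products on $\mathbf N$, and the only products on $\mathbf F$.*

*Proof.* Formula (9.1) defines a rule for arbitrary linear functionals, and this rule is compatible with algebra homomorphisms. A word of length one or two has a single coefficient. Inserting units shows that this coefficient is $1$, which gives Muraki's last two conditions.

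For associativity, take a word in three algebras and expand both bracketings by (9.1). Each becomes a linear combination, with universal coefficients, of terms $\varphi_\kappa(a)\psi_\nu(b)\rho_\mu(c)$. By (A), the two expressions agree for three copies of $(B(H),\omega)$. In the case of $\mathbf F$, they agree for faithful states and hence in the limit. The forms $\omega_\kappa$ are linearly independent, so the coefficients agree.

Muraki's theorem now leaves five possibilities. In the Boolean, monotone and antimonotone products, either all words $aba'$ or all words $bab'$ factorize completely. Taking the middle letter to be $1$ would make every faithful normal state multiplicative. This excludes those three products. ∎

## 10. Summary and outlook

We have determined all products on $\mathbf N$, on $\mathbf F$ and on every $\mathbf W_\Gamma$, including the tracial category, and all continuous products on $\mathbf W$. In the modular categories, these products are governed by one function, the coefficient of a crossing between two modular eigenspaces. The following questions remain.

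- Is every product on $\mathbf W$ continuous? Without continuity, our results show that a product is either free or agrees with some $\otimes_\chi$ on all almost periodic states.
- Which monoidal structures induce a given independence? Our classification concerns joint distributions and does not describe the possible ambient algebras.
- Which products exist for von Neumann algebras containing a fixed common subalgebra?

## Appendix A. Comparison with [GV24]

The plan of Sections 5–7 is that of Gerhold and Varšo: derive necessary conditions from merging, reduce to basic coefficients, and reconstruct the product. Their products are defined on all linear functionals, so the individual steps differ.

- They start from the coefficient formula of [MS17]. No such formula holds on $\mathbf W$, as the products $\otimes_{\chi_\theta}$ with $\theta\neq0$ show. Lemmas 4.1 and 4.2 recover the part of it that we need.
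- Lemma 5.2 is an operator version of their rule for uniting two blocks [GV24, Section 5]. Their faces form a fixed finite set. Ours form a group, and merging adds them, which is why bicharacters appear.
- They reduce to partitions with at most four legs by splitting blocks [GV24, Section 6]. Our reduction uses equality in the Cauchy–Schwarz inequality in one case and a central limit argument in the other.
- Their reconstruction [GV24, Section 8] uses cumulants and assumes symmetry. Ours takes place on Hilbert space, which gives positivity and covers non-symmetric products.
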